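# Beyond Monotonic Tree Rewriting: A Decidability Dichotomy for the CSS Redundancy Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hague, Lin and Ong model the script of a web page as a set of guarded tree-rewrite rules, and call a CSS selector redundant if it is matched in no reachable tree. They showed that redundancy is undecidable in general, and decidable once negation and sibling order are abstracted away. We determine how much of both can be kept in the rules. Our guards use the eight navigation axes of ordered trees, each of which may be absent, used positively, or used without restriction. We prove that redundancy is decidable for such a guard language if and only if it is contained in one of four maximal languages. For each of the four, the problem is complete for hyper-Ackermannian time. No bound is placed on the height or width of the trees, or on how often a node changes. One of the four languages contains all CSS combinators with arbitrary negation. For it, we can even decide reachability between any two regular sets of documents.

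## 1 Introduction

A CSS rule can be deleted if its selector never matches. On a dynamic page this is a reachability question, since scripts add and remove both classes and nodes. Hague, Lin and Ong [11] proposed a tree-rewriting model for it. A rule consists of a *guard*, which selects a node, and one update to be performed there. They proved that the resulting *redundancy problem* is undecidable, and that it is EXP-complete for guards without negation on unordered trees.

**Negation and order.** Both restrictions lose information. Without negation, removing a class or a node never enables anything, so the analysis ignores removals. It cannot use a test that keeps two classes mutually exclusive. Without order, it cannot tell the first item of a list from the others. A more precise treatment of negation is one of the problems left open in [11].

The same obstacle is known for XML. Reachability under updates guarded by XPath queries is undecidable [5, 14]. Jacquemard and Rusinowitch [12] obtained decidability for updates controlled by labels, and suggested fragments of downward Core XPath as candidates for going further.

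**Contributions.** We locate the decidability frontier for the model of [11] on ordered trees. A *fragment* says, for each of the eight axes, whether it is absent, positive or unrestricted. Classes may always be negated.

- We classify all $3^8=6561$ fragments. Redundancy is decidable exactly for those contained in one of four fragments, called Left, Right, Down and Has (Theorem 1).
- We show that redundancy is $\mathbf F_{\omega^\omega}$-complete for each of the four, and for all but 32 of the 275 decidable fragments (Theorem 2).
- For Left, which covers the CSS combinators and `:not`, we decide whether some reachable page satisfies a given monadic second-order (MSO) property (Theorem 3).

The fragment Has contains the decidable class of [11]. The fragment Down consists of all downward Core XPath qualifiers, negation included. So the suggestion of [12] holds for the whole downward language, for the updates considered here.

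**Connection with existing works.** The analyses of selectors in [7, 10] handle negation and order, but not updates. Decidability for expressive tree updates is commonly obtained by bounding the height, as in tree pattern rewriting [6]. For trees of processes with rendez-vous, Delpy, Muscholl and Sutre [3] bound either the height or the number of alternations between upward and downward communication. We bound neither.

The closest work in technique is that of Muscholl, Seidl and Walukiewicz [16], on processes that spawn arbitrarily many identical children. Two of our tools have counterparts there. One is to summarise a subtree by a word and compare summaries by Higman's lemma. The other is the copycat argument, which is also central to [9, 4]. Their children are unordered, and a process cannot test that a child is absent. In Left, Right and Down, a guard can single out one child, and the copycat argument fails. On words, a one-way flow of information is also what makes leftist grammars decidable [15].

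Our lower bounds use familiar ideas: a line of finite-state processes can simulate a tape [1], and a chain of processes can simulate a lossy channel with one process per step [8].

**Organisation.** Section 2 gives an example, and Section 3 defines the model. Section 4 introduces the fragments and states the results. Section 5 presents the algorithms, and Section 6 lists open problems. The lower bounds and two technical lemmas are proved in the appendix.

**Notes on computational complexity.** $\mathbf F_{\omega^\omega}$ is the class of problems solvable in hyper-Ackermannian time [17]. It is closed under complement and under primitive recursive reductions. Control-state reachability for lossy channel systems is complete for it [2, 18, 17].

## 2 Non-monotonic scripts: a quick overview

Consider a page that starts with an empty list of class `steps`. Its script is abstracted to the following updates, each of which may be applied to any one matching node at any time.

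```
(1) $('.steps').append('<li/>');
(2) $('li:first-child, .done + li').addClass('open');
(3) $('.open:not(.failed)').addClass('done');
(4) $('.open:not(.done)').addClass('failed');
(5) $('.failed').removeClass('failed');
```

The selector `.failed ~ .done` looks for a completed step after a failed one. It is redundant, because the completed steps form a prefix of the list and no step is both completed and failed. The first fact depends on order and the second on negation. If either is abstracted away, the selector can be matched. This script belongs to the fragment Left defined below.

## 3 The tree-rewriting model

### 3.1 Notations for trees

Fix a finite set $\mathcal K$ of *classes* and let $\Sigma=2^{\mathcal K}$. Trees are finite, ordered, unranked and labelled by $\Sigma$. A *forest* is a finite sequence of trees, and $\varepsilon$ is the empty forest. We write $a(F)$ for the tree with root label $a$ and forest of children $F$. A single node has height 0. A set of trees is *regular* if it is recognised by a finite tree automaton or, equivalently, definable in MSO.

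### 3.2 The formal model

*Guards* are given by
$$g ::= \top \mid c \mid g\wedge g \mid g\vee g \mid \neg g \mid \langle d\rangle g ,$$
where $c\in\mathcal K$ and $d$ is an *axis*. The axes are parent $\uparrow$, child $\downarrow$, previous sibling $\leftarrow$, next sibling $\rightarrow$, and their transitive closures $\uparrow^+,\downarrow^+,\leftarrow^+,\rightarrow^+$. A node satisfies $c$ if its label contains $c$. It satisfies $\langle d\rangle g$ if some node reached along $d$ satisfies $g$. A guard is *matched* in a tree if some node satisfies it.

A *rewrite system* $\mathcal R$ is a finite set of rules $(g,\chi)$. A step picks a rule and one node $v$ satisfying $g$, and performs the operation $\chi$ at $v$. For $X\subseteq\mathcal K$, the operations are:

- $\mathtt{AddClass}(X)$ and $\mathtt{RemoveClass}(X)$, which add $X$ to the label of $v$ and subtract it;
- $\mathtt{RemoveNode}$, which deletes the subtree at $v$, provided $v$ is not the root;
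- $\mathtt{Append}(X)$ and $\mathtt{Prepend}(X)$, which insert a leaf labelled $X$ as the last and the first child of $v$.

Without sibling axes, both insertions amount to the operation $\mathtt{AddChild}$ of [11], and we recover that model. We write $\mathit{post}^*_{\mathcal R}(I)$ for the set of trees reachable from $I$.

**The redundancy problem.** Given $\mathcal R$, a tree $T_0$ and a guard $\gamma$, decide whether $\gamma$ is matched in no tree of $\mathit{post}^*_{\mathcal R}(T_0)$.

## 4 Four decidable fragments

### 4.1 Fragments

A *fragment* declares each axis *absent*, *positive* or *unrestricted*. A guard belongs to the fragment if it uses no absent axis, and uses positive axes only under an even number of negations. In the redundancy problem for a fragment, $\gamma$ and all guards of $\mathcal R$ belong to it. Containment between fragments is defined axis by axis.

The table defines four fragments. Here $\pm$ means unrestricted, $+$ means positive, and a blank means absent.

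| | $\uparrow,\uparrow^+$ | $\downarrow,\downarrow^+$ | $\leftarrow$ | $\leftarrow^+$ | $\rightarrow$ | $\rightarrow^+$ |
|---|---|---|---|---|---|---|
| Left | $\pm$ | | $\pm$ | $\pm$ | | |
| Right | $\pm$ | | | | $\pm$ | $\pm$ |
| Down | | $\pm$ | | | | |
| Has | $\pm$ | $+$ | | $+$ | | $+$ |

Reversing the sibling order exchanges Left with Right, and $\mathtt{Append}$ with $\mathtt{Prepend}$. Every result therefore has a mirror image.

### 4.2 Summary of technical results

**Theorem 1.** *The redundancy problem for a fragment is decidable if and only if the fragment is contained in Left, Right, Down or Has.*

**Theorem 2.** *For every decidable fragment, redundancy is in $\mathbf F_{\omega^\omega}$. It is $\mathbf F_{\omega^\omega}$-complete if the fragment has an unrestricted axis or one of the axes $\uparrow,\leftarrow,\rightarrow$.*

For Left we prove more. A *view structure* consists of a finite set $V$ of views, a root view $\nu_0\in V$, and maps $\mathit{dn},\mathit{rt}:V\times\Sigma\to V\setminus\{\nu_0\}$. If a node has view $\nu$ and label $a$, then its first child has view $\mathit{dn}(\nu,a)$ and its next sibling has view $\mathit{rt}(\nu,a)$. A *top-down guard* is a subset of $V\times\Sigma$.

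The guards of a system in Left are top-down. As the view of a node, take the set of subformulas $\langle d\rangle g$ true there, with $\langle\uparrow\rangle\top$ counted among the subformulas. Counting tests such as `:nth-child(2n+1)` and `:nth-of-type(3)` are top-down too. In the next theorem we also allow the operation $\mathtt{After}(X)$, which inserts a leaf labelled $X$ immediately to the right of a non-root node.

**Theorem 3.** *Given a rewrite system $\mathcal R$ with top-down guards, possibly using $\mathtt{After}$, and regular sets $I$ and $J$, it is decidable whether $\mathit{post}^*_{\mathcal R}(I)\cap J\neq\emptyset$. The problem is $\mathbf F_{\omega^\omega}$-complete.*

For such scripts the selector under test may use all axes and arbitrary negation, and the initial page may range over a regular template. We can also decide whether a CSS rule is overridden wherever it matches, and whether two stylesheets choose the same winning declarations on all reachable pages. Both conditions are Boolean combinations of selectors, required at every node.

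The upper bounds are proved in Section 5. The lower bounds are the next two propositions, proved in Appendices A and B. Call a fragment *sharp on the left* if it has the axis $\leftarrow$ or has $\leftarrow^+$ unrestricted. Define *sharp on the right* symmetrically.

**Proposition 1.** *Redundancy is undecidable for a fragment, and for its mirror image, in each of the following cases:*

*(a) it is sharp on the left and has a rightward or downward axis;*

*(b) it has an unrestricted downward axis and the axis $\leftarrow^+$;*

*(c) it has an unrestricted downward axis and an upward axis.*

Case (c) is essentially Proposition 1 of [11].

**Proposition 2.** *Redundancy is $\mathbf F_{\omega^\omega}$-hard for every fragment that has an unrestricted axis or one of the axes $\uparrow,\leftarrow,\rightarrow$.*

Proposition 1 covers every fragment that is contained in none of the four. Indeed, suppose such a fragment is sharp on the left. As it is not contained in Left, case (a) applies. The right is symmetric. If the fragment is sharp on neither side, it has an unrestricted downward axis, since it is not contained in Has. As it is not contained in Down, it also has $\leftarrow^+$, $\rightarrow^+$ or an upward axis. Then (b), its mirror image, or (c) applies.

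**Remark.** Every guard has a natural overapproximation in Has. First replace by $\neg\top$ each outermost subformula $\langle d\rangle g$ for which $d$ is not upward and which lies under an odd number of negations. Then replace $\leftarrow$ and $\rightarrow$ by their transitive closures. Unlike the monotonic abstraction, this retains negative tests on classes and ancestors.

## 5 The algorithms

### 5.1 Bad sequences: a preliminary

A word is a *subword* of another if it is obtained from it by deleting letters. A sequence $w_0,w_1,\dots$ is *bad* if $w_i$ is not a subword of $w_j$ whenever $i<j$. By Higman's lemma, bad sequences over a finite alphabet are finite. We use the quantitative version of Schmitz and Schnoebelen [18, Section 5], combined with the closure properties in [17, Section 4].

**Fact.** *For every primitive recursive function $c$ there is a computable function $H$ with the following properties. A bad sequence over at most $s$ letters that satisfies $|w_i|\le c(s+i)$ has length at most $H(s)$. An algorithm that computes $H(s)$, for an $s$ primitive recursive in its input, and then runs in time elementary in $s$ and $H(s)$, decides a problem in $\mathbf F_{\omega^\omega}$.*

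### 5.2 Intuition and roadmap

We apply Higman's lemma to *histories* and not to trees. The history of a part of the document is the word describing its interaction with the rest during a run.

- In Left, information only flows down and to the right. A part can therefore be replaced by one that needs only a subword of its history.
- In Has, information also flows back. After a copying argument, what flows back changes only boundedly often.
- In Down, information flows up, and the order is reversed: a subtree can be replaced by one that shows a superword of its history.

Section 5.3 treats the first two situations together, in an intermediate model that we call cascades. Sections 5.4 and 5.5 give the reductions to it. Section 5.6 handles Down.

### 5.3 Cascades

A *cascade* consists of a finite set of *sorts* with a start sort, a finite set $\Pi$ of *inputs*, a finite partially ordered set $\Theta$ of *outputs*, and finitely many *modules*. A module has:

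- a sort and a list of $r\ge0$ argument sorts;
- a finite set $Q$ of states, with an initial state and a set of final states;
- functions $\mathit{out}:Q\times\Theta^r\to\Theta$ and $\mathit{in}_i:\Pi\times Q\times\Theta^r\to\Pi$ for $1\le i\le r$;
- a set of transitions $(\pi,\bar\theta,q,q')\in\Pi\times\Theta^r\times Q\times Q$.

A *network* is a finite well-sorted term over the modules, and its positions are its *components*. A *configuration* assigns a state to each component. It determines the outputs of all components, bottom-up, through $\mathit{out}$. Together with an input $\pi$ for the top component, it determines their inputs, top-down, through the functions $\mathit{in}_i$.

A *step under $\pi$* changes the state of one component. It uses a transition that matches the input of that component and the outputs of its arguments. The step is allowed only if, at every component, the new output is at least the old one. The *letter* of the step is $(\pi,\theta,\theta')$, where $\theta$ and $\theta'$ are the top outputs before and after. The letter is *quiet* if $\theta=\theta'$.

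A *run* is a sequence of steps that takes all components from their initial states to final states. The top input is chosen freely at each step. The *trace* of a run is the initial top output followed by the letters of the steps. Write $w\preceq w'$ if $w$ is obtained from $w'$ by deleting quiet letters.

**Proposition 3.** *Deciding whether some network of the start sort has a run is in $\mathbf F_{\omega^\omega}$.*

A run of $m(N_1,\dots,N_r)$ induces a run of each $N_i$, formed by the steps taken inside $N_i$.

**Lemma 1 (Replacement).** *Let $N=m(N_1,\dots,N_r)$ have a run with trace $w$ that induces the trace $w_i$ on $N_i$. Let $N_i'$ have the sort of $N_i$ and a run with trace $w_i'\preceq w_i$. Then the network obtained by replacing $N_i$ with $N_i'$ has a run with trace $\preceq w$ that induces the same runs on the other arguments.*

*Proof.* Fix a way of obtaining $w_i'$ from $w_i$. In the run of $N$, omit the steps of $N_i$ whose letters are deleted, and replace its other steps by the corresponding steps of $N_i'$.

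The two traces begin with the same output, and the deleted letters are quiet. So argument $i$ has the same output at corresponding moments of the old and new sequences. Hence $m$ and the other arguments can move as before. Each step of $N_i'$ receives the input recorded in its letter, and so is enabled. The omitted steps did not change the output of $N$, so the new trace is $\preceq w$. ∎

*Proof of Proposition 3.* Let $s\ge2$ bound the numbers of sorts, inputs, outputs, modules, states and arguments. Let $U_n$ be the set of pairs $(A,w)$ such that some network of sort $A$ and height at most $n$ has a run with trace $\preceq w$. Then $U_0\subseteq U_1\subseteq\cdots$.

If $U_n=U_{n+1}$, then $U_{n+1}=U_{n+2}$. Indeed, in a network of height $n+2$, Lemma 1 lets us replace the arguments one by one with networks of height at most $n$. It remains to bound the first $n$ with $U_n=U_{n+1}$.

For each $i$ with $U_i\ne U_{i+1}$, choose a shortest run, of a network of height at most $i+1$, whose sort and trace form a pair $(A_i,w_i)\notin U_i$. This run repeats no configuration. Otherwise the letters in between would be quiet, since outputs never decrease, and deleting them would give a shorter run outside $U_i$. So the run has at most $s^{s^{i+2}}$ steps.

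Replace the first symbol of $w_i$ by a tag that records $A_i$, the initial output and the sequence of non-quiet letters. There are fewer than $s$ non-quiet letters in a trace, so the number of tags is exponential in a polynomial of $s$.

The tagged words form a bad sequence. If the $i$th were a subword of the $j$th for some $i<j$, their tags would agree, and so $A_i=A_j$ and $w_i\preceq w_j$. This would put $(A_j,w_j)$ in $U_{i+1}\subseteq U_j$.

The Fact now bounds $n$. We enumerate the networks up to that height and search their finite configuration graphs, in time elementary in the bound. ∎

**Convention.** In both reductions below there is an input $\mathsf{off}$. A module that receives it has no transitions and passes $\mathsf{off}$ to all its arguments. The exceptions are the modules of the start sort, which ignore their input.

### 5.4 Left → cascades

We prove the upper bound of Theorem 3. It covers redundancy for Left, by taking $I=\{T_0\}$ and letting $J$ be the set of trees in which $\gamma$ is matched. Right is symmetric.

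**High-level idea.** We allocate one component to every node that will ever exist, and arrange the components by first child and next sibling. A component may be waiting to be born, alive or dead. The only operation that seems to need information from the right is $\mathtt{Append}$, since the new node must be last. We enforce this from the left: a node waiting to be appended switches off everything to its right.

**The formal reduction.** Let $\mathit{Pre}(\nu,a)$, $\mathit{App}(\nu,a)$ and $\mathit{Aft}(\nu,a)$ be the sets of labels that a node with view $\nu$ and label $a$ may insert by the three insertion operations. At view $\nu_0$, both $\mathtt{After}$ and $\mathtt{RemoveNode}$ are disabled.

Take a deterministic bottom-up automaton for $I$ and $J$. It gives a map $\alpha$ from forests to a finite set, with
$$\alpha(\varepsilon)=p_\varepsilon,\qquad \alpha(a(F_1)F_2)=\delta(a,\alpha(F_1),\alpha(F_2)).$$
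We choose it so that $\alpha(F)$ determines whether $F$ is empty, whether $F$ is a single tree in $I$, and whether $F$ is a single tree in $J$.

There is only one output. The inputs are $\mathsf{off}$ and the triples $(\nu,A,B)$ with $\nu\in V$ and $A,B\subseteq\Sigma$. The sorts other than the start sort are the pairs $(p,p')$ of values of $\alpha$. There is a nullary module of sort $(p_\varepsilon,p_\varepsilon)$, whose only state is final.

Binary modules have the states $\Sigma\cup\{\mathsf{front},\mathsf{back},\mathsf{dead}\}$. The state $\mathsf{front}$ stands for a node waiting for $\mathtt{Prepend}$ or $\mathtt{After}$, and $\mathsf{back}$ for a node waiting for $\mathtt{Append}$. There is a module with initial state $x$, single final state $y$, sort $(p,p')$ and argument sorts $(p_1,p_1'),(p_2,p_2')$ whenever both of the following hold.

1. Either $x\in\Sigma$ and $p=\delta(x,p_1,p_2)$; or $x=\mathsf{front}$, $p_1=p_\varepsilon$ and $p=p_2$; or $x=\mathsf{back}$ and $p=p_1=p_2=p_\varepsilon$.
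2. Either $y\in\Sigma$ and $p'=\delta(y,p_1',p_2')$; or $y=\mathsf{dead}$ and $p'=p_2'$.

On input $(\nu,A,B)$, the arguments receive the following inputs.

| state | $\mathit{in}_1$ | $\mathit{in}_2$ |
|---|---|---|
| $a\in\Sigma$ | $(\mathit{dn}(\nu,a),\mathit{Pre}(\nu,a),\mathit{App}(\nu,a))$ | $(\mathit{rt}(\nu,a),\mathit{Aft}(\nu,a),B)$ |
| $\mathsf{front}$, $\mathsf{dead}$ | $\mathsf{off}$ | $(\nu,A,B)$ |
| $\mathsf{back}$ | $\mathsf{off}$ | $\mathsf{off}$ |

On this input the module can move:

- from $\mathsf{front}$ to any $a\in A$, and from $\mathsf{back}$ to any $a\in B$;
- from $a$ to $a\cup X$, $a\setminus X$ or $\mathsf{dead}$, if a rule with the corresponding operation is enabled at $(\nu,a)$.

Finally, for each $p\in\alpha(I)$ and $p'\in\alpha(J)$ there is a start module with one argument, of sort $(p,p')$. It has a single state, which is final, and it passes $(\nu_0,\emptyset,\emptyset)$ to its argument.

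**Lemma 2.** *Some network of the start sort has a run if and only if $\mathit{post}^*_{\mathcal R}(I)\cap J\ne\emptyset$.*

*Proof.* A configuration encodes a forest at each component. A nullary component encodes $\varepsilon$. A binary component whose arguments encode $F_1$ and $F_2$ encodes $a(F_1)F_2$ in a state $a\in\Sigma$, and encodes $F_2$ otherwise. By conditions 1 and 2, its sort gives the $\alpha$-values of its initial and final forests. So a run starts with a tree in $I$ and ends with a tree in $J$.

Suppose a component has input $(\nu,A,B)$. By induction from the top, it corresponds to a place in the encoded document, and:

- $\nu$ is the view of a node at that place;
- $A$ is the set of labels that $\mathtt{Prepend}$ or $\mathtt{After}$ can insert there;
- $B$ is the set of labels that the parent can append.

While a component is unborn, its first argument is switched off and encodes $\varepsilon$. So a birth inserts a leaf. In state $\mathsf{back}$ the same holds for the second argument, so the leaf is a last child. Hence every step of the network is a rewrite step.

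Conversely, take a rewrite sequence from $I$ to $J$. Perform its insertions on the initial tree, but never delete anything. This gives a tree of all the nodes that ever exist, and at every moment the live nodes appear in it in their true order. Take its first-child/next-sibling encoding as the network, below a start module.

The initial state of a component is the initial label of its node, or $\mathsf{back}$ if the node was appended, or $\mathsf{front}$ if it was inserted otherwise. The final state is $\mathsf{dead}$ if $\mathtt{RemoveNode}$ was applied at the node, and its last label otherwise. All descendants of an inserted node are younger than it. So are all right siblings of an appended node. Therefore conditions 1 and 2 can be met, and they determine the sorts.

Now replay the rewrite sequence. When a node $v$ is created, relabelled or removed, its ancestors are alive. No left sibling of $v$ or of an ancestor is in state $\mathsf{back}$, because $v$ would be younger than that sibling. So the input of $v$ is not $\mathsf{off}$, and by the description of inputs above, the required transition is enabled. ∎

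The construction is primitive recursive, so Proposition 3 gives the upper bound.

### 5.5 Has → cascades

**High-level idea.** A guard in Has needs exact knowledge of the ancestors of a node, but uses all other nodes only as witnesses. An inserted node can be created in many copies, and one copy can be left unchanged to serve as a witness for ever. The supply of these witnesses only grows.

An *embedding* of $T$ in $T'$ is an injective map on nodes that preserves the root, the exact labels, the parent relation and the order of siblings.

**Lemma 3.** *If $f$ embeds $T$ in $T'$, and $v$ satisfies a guard $g$ of Has in $T$, then $f(v)$ satisfies $g$ in $T'$.*

*Proof.* Push negations down to the atoms. The only universal modalities that arise are along $\uparrow$ and $\uparrow^+$. Now use induction on the guard. The map $f$ preserves the six axes of Has, and maps the ancestors of $v$ bijectively to those of $f(v)$. ∎

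Replacing $\gamma$ by $\gamma\vee\langle\downarrow^+\rangle\gamma$, we may test it at the root only. Call the nodes of $T_0$ *initial* and all others *generated*.

We allow generated nodes to be marked as *frozen*. Let $\mathit{vis}(T,v)$ be the largest ancestor-closed part of $T$ in which every node is initial, frozen, equal to $v$, or an ancestor of $v$. A *cautious run* starts at $T_0$ and has two kinds of steps:

- freeze a generated node, which can then never be relabelled;
- apply a rule other than $\mathtt{RemoveNode}$ at a node $v$ that satisfies its guard in $\mathit{vis}(T,v)$.

The run *succeeds* if, in its last tree $T$, the root satisfies $\gamma$ in $\mathit{vis}(T,\mathrm{root})$.

**Lemma 4 (Copying).** *The root satisfies $\gamma$ in some tree of $\mathit{post}^*_{\mathcal R}(T_0)$ if and only if some cautious run succeeds.*

The proof is in Appendix C.

**Inputs and outputs.** Let $G$ consist of $\gamma$ and the guards of $\mathcal R$. A *context* $P$ is a tree in which one non-root leaf is a hole $\square$. We write $P[F]$ for the result of filling the hole with a forest $F$. Define:

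- $F\le F'$ if, for every context $P$, every guard of $G$ that holds at a node of $P$ in $P[F]$ also holds there in $P[F']$;
- $P\equiv P'$ if, for every forest $F$, every node of $F$ satisfies the same guards of $G$ in $P[F]$ as in $P'[F]$.

Call $F$ and $F'$ equivalent if $F\le F'\le F$. Both equivalences are compatible with substitution, directly from the definitions. That is, replacing a forest by an equivalent one inside a larger forest or context preserves the equivalence class of the latter. Likewise $P\equiv P'$ implies $P[D]\equiv P'[D]$ for any forest $D$ with a hole.

Guards are first-order formulas, of quantifier rank at most $k$, say. By the standard composition argument for Ehrenfeucht–Fraïssé types (see [13]), the rank-$k$ type of $P[F]$ with a marked node is computable from those of $P$ and $F$. So there are finitely many equivalence classes. These classes, the order $\le$ and the substitution operations are computable in primitive recursive time.

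The outputs are the classes of forests, ordered by $\le$. The inputs are $\mathsf{off}$ and the pairs $(P,B)$, where $P$ is a class of contexts and $B\subseteq\Sigma$.

**The modules.** In a cautious run, the prepended children of a node form its *left slot* and the appended children form its *right slot*. Besides the start sort there are two sorts, left and right. Each has a nullary module with output $\varepsilon$, and a ternary module.

The ternary module stands for a generated node. Its arguments stand for its left slot, its right slot, and the younger members of the slot that it belongs to. Put
$$D_a(F_1,F_2,F_3)=\begin{cases}F_3\;a(F_1F_2)&\text{for the left sort,}\\ a(F_1F_2)\;F_3&\text{for the right sort.}\end{cases}$$

The states are $\mathsf{unborn}$, which is initial, and $(a,\mathsf{active})$ and $(a,\mathsf{frozen})$ for $a\in\Sigma$. All states of the nullary and ternary modules are final. The output is $D_a(\theta_1,\theta_2,\theta_3)$ in state $(a,\mathsf{frozen})$, and $\theta_3$ otherwise.

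An unborn module passes $\mathsf{off}$ to its arguments. On input $(P,B)$ it may move to $(X,\mathsf{active})$ for any $X\in B$.

Now suppose the module has label $a$ and input $(P,B)$. Call a rule *enabled* if its guard holds at the displayed node $a$ of $P[D_a(\theta_1,\theta_2,\theta_3)]$. This depends only on the equivalence classes. An active module may freeze, or change its label by an enabled rule. The arguments receive the following inputs.

1. The first receives $P[D_a(\square,\theta_2,\theta_3)]$ and the labels of the enabled $\mathtt{Prepend}$ rules.
2. The second receives $P[D_a(\theta_1,\square,\theta_3)]$ and the labels of the enabled $\mathtt{Append}$ rules.
3. The third receives $(P[D_a(\theta_1,\theta_2,\square)],B)$ if the module is frozen, and $(P,B)$ if it is active.

The start module stands for all initial nodes together. It has one argument for each of their slots, and a constant output. Its states are the labellings of $T_0$, starting with the given one, and a final state $\mathsf{accept}$.

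In a labelling, it evaluates guards on the tree obtained by placing the outputs of its arguments in the slots. It may relabel an initial node by an enabled rule, and it may accept if the root satisfies $\gamma$. To each slot it passes this tree with a hole in place of the slot, together with the labels that enabled rules insert into the slot. In state $\mathsf{accept}$ it passes $\mathsf{off}$.

**Lemma 5.** *Some network of the start sort has a run if and only if some cautious run succeeds.*

*Proof.* A nullary or unborn component encodes $\varepsilon$. A component with label $a$ encodes $D_a(F_1,F_2,F_3)$, where its arguments encode $F_1,F_2,F_3$. Let $\mathit{fr}(F)$ be the largest ancestor-closed part of $F$ that consists of frozen nodes. All components below an unborn one are unborn or nullary. Two invariants follow, by induction from the bottom and from the top respectively.

(i) A component that encodes $F$ outputs the class of $\mathit{fr}(F)$.

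(ii) Suppose its input is $(P,B)$. Replace $F$ by a hole in the encoded tree, and take the part visible from the hole. Then $P$ is the class of this context, and $B$ is the set of labels that a cautious step can insert into the slot.

By (i) and (ii), the tree on which the component of a node $v$ evaluates guards is $\mathit{vis}(T,v)$, up to equivalence. An unborn component is switched on exactly when its parent and all older members of its slot are born. Its birth therefore adds a leaf at the outer end of the slot. So every step of a network, other than acceptance, is a cautious step.

Conversely, take a successful cautious run, and form the network with one ternary component for each generated node. Every cautious step corresponds to an enabled transition. It either leaves a forest $\mathit{fr}(F)$ unchanged or inserts subtrees into it. By Lemma 3, each new output is then at least the old one, so the step is allowed. Acceptance corresponds to success. ∎

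Lemmas 4 and 5 and Proposition 3 put redundancy for Has in $\mathbf F_{\omega^\omega}$.

### 5.6 The fragment Down

**High-level idea.** A subtree evolves on its own, and its parent samples it from time to time. We ask how tall a subtree must grow to show a given word of samples. To show $w$, a node may need its children to show other words. The main step is to bound the lengths of these words in terms of $|w|$, independently of what the children are capable of.

Again we test $\gamma$ at the root. We treat $\mathtt{RemoveNode}$ as relabelling with a new label $\dagger$. The *type* of a tree is $\dagger$ if its root is labelled $\dagger$. Otherwise it is the set of subformulas of $\gamma$ and of the guards that hold at the root, once all subtrees with root label $\dagger$ are erased.

All axes point down, so the type of $a(t_1\cdots t_l)$ is a computable function $\varphi(a,S)$ of $a$ and the *set* $S$ of types of the $t_j$. A rule is enabled at a node if its guard belongs to the type of the subtree there. Steps below a removed node are invisible, and a removed root never satisfies $\gamma$. So we may permit such steps, and permit removal of the root.

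A *seed* is a subtree of $T_0$, or a single node with a label that some rule inserts. For a seed $t$ and a word $w=\tau_1\cdots\tau_n$ of types, let $\operatorname{rank}(t,w)$ be the least $k$ for which there is a sequence
$$t\to^* t^{(1)}\to^*\cdots\to^* t^{(n)}$$
through trees of height at most $k$, with $t^{(i)}$ of type $\tau_i$. The rank is $\infty$ if there is no such $k$. Passing to a subword does not increase the rank. We must decide whether $\operatorname{rank}(T_0,\tau)<\infty$ for some type $\tau$ that contains $\gamma$.

**Plans.** Let $t=a(t_1\cdots t_l)$. A *plan* for $(t,w)$ consists of events, which describe the root, and threads, which describe its children.

The *events* are triples $e_i=(a_i,S_i,x_i)$ for $1\le i\le m$. Here $a_i$ is a label and $S_i$ is a set of types. The action $x_i$ is either $\mathsf{look}$ or a rule enabled by $\varphi(a_i,S_i)$. We require that $a_1=a$, that $a_{i+1}$ is the label left by $x_i$, and that the types $\varphi(a_i,S_i)$ at the looks spell $w$. An *$X$-birth* is an event that inserts a child labelled $X$.

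A *thread* has a seed, and assigns a type in $S_i$ to each position $i$ of a final segment of $\{1,\dots,m\}$. Its rank is that of its seed and its word of values. A plan has:

- for each $j\le l$, one *initial* thread with seed $t_j$, on $\{1,\dots,m\}$;
- for each $X$-birth $b$, one *main* thread with seed $X$, on $\{b+1,\dots,m\}$;
- for each $X$-birth $b$, a set of *spare* threads with seed $X$, on $\{b,\dots,m\}$.

It must satisfy the following witness condition.

**(W)** Every $\tau\in S_i$ is the value at $i$ of an initial thread or, for some $X$, of a thread of the last $X$-birth strictly before $i$.

The distinction between main and spare threads matters because a new child may disable the rule that created it. A spare child first moves to a type that is already present, so that the rule can fire again.

**Lemma 6.** *We have $\operatorname{rank}(t,w)\le k$ if and only if $(t,w)$ has a plan all of whose threads have rank less than $k$.*

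*Proof.* Take a rewrite sequence that witnesses $\operatorname{rank}(t,w)\le k$. As events, take its steps at the root and its $n$ sampling points, in order. Record for each the current root label and set of child types. Each child yields an initial or main thread, of rank less than $k$.

For each $X$-birth $b$ and each child inserted earlier with label $X$, add the restriction of that child's thread to $\{b,\dots,m\}$ as a spare thread of $b$. This ensures (W), and the new threads have rank less than $k$.

Conversely, take a plan and fix a rewrite sequence of height less than $k$ for each thread. Before event $i$, advance every existing child to the value of its thread at $i$. The children do not affect each other, so this is possible. Their types lie in $S_i$, and by (W) they exhaust it. So the event can take place.

If the event is a birth, first treat its spare threads one at a time. For each, fire the rule and advance the new child to its value at $i$. The set of child types is then $S_i$ again, so the rule is enabled again. Finally, fire the rule once more for the main thread. The resulting sequence has height at most $k$ and shows $w$. ∎

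**Lemma 7 (Short plans).** *There is a number $B$, primitive recursive in the instance and independent of $t$, $w$ and $k$, such that the plan in Lemma 6 can be chosen with $m<B(|w|+1)$.*

The proof is in Appendix D.

We can now finish. Suppose that $\operatorname{rank}(t,w)=k\ge1$, and take a short plan whose threads have rank less than $k$. By Lemma 6, some thread has rank exactly $k-1$, since otherwise $\operatorname{rank}(t,w)\le k-1$.

Starting from a pair $(T_0,\tau)$ of finite rank $k$, we thus obtain pairs $(t_i,w_i)$ of rank $k-i$, for $0\le i\le k$, with $|w_i|+1\le 2B^i$. Regard the seeds as extra letters. The words $t_iw_i$ form a bad sequence, because passing to a subword does not increase the rank. So the Fact bounds $k$.

Whether the rank is at most this bound is decided by recursion on $k$, using Lemma 6 and enumerating the short plans. This takes time elementary in $B$, the bound and the size of the instance. Hence redundancy for Down is in $\mathbf F_{\omega^\omega}$. Together with Propositions 1 and 2, this completes the proofs of Theorems 1–3.

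## 6 Conclusion and Future Work

We have classified the guard languages for which redundancy is decidable, by their axes and polarities. Negation, removal and sibling order can all be analysed without approximation in the model, provided the guards stay within one of four fragments.

Three questions remain open. First, 32 fragments use only positive occurrences of $\uparrow^+,\downarrow,\downarrow^+,\leftarrow^+,\rightarrow^+$. We have shown them decidable, but have not determined their exact complexity. Second, the dichotomy concerns the five operations of Section 3. Adding sibling insertion preserves the undecidable cases, but among the decidable ones we have treated only $\mathtt{After}$ for Left and its mirror image. Third, our algorithms enumerate up to a worst-case bound, and we have not implemented them. A practical procedure might compute the minimal traces of Section 5.3 level by level and stop when they stabilise.

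## References

[1] K. R. Apt and D. Kozen. Limits for automatic verification of finite-state concurrent systems. *Inf. Process. Lett.* 22(6), 1986.

[2] P. Chambart and Ph. Schnoebelen. The ordinal recursive complexity of lossy channel systems. In *LICS*, 2008.

[3] R. Delpy, A. Muscholl and G. Sutre. On parameterized verification over tree topologies. In *CONCUR*, 2026. arXiv:2606.27172.

[4] J. Esparza, P. Ganty and R. Majumdar. Parameterized verification of asynchronous shared-memory systems. *J. ACM* 63(1), 2016.

[5] I. Fundulaki and S. Maneth. Formalizing XML access control for update operations. In *SACMAT*, 2007.

[6] B. Genest, A. Muscholl, O. Serre and M. Zeitoun. Tree pattern rewriting systems. In *ATVA*, 2008.

[7] P. Genevès, N. Layaïda and V. Quint. On the analysis of cascading style sheets. In *WWW*, 2012.

[8] L. Guillou, C. Mascle and N. Waldburger. Parameterized broadcast networks with registers: from NP to the frontiers of decidability. arXiv:2306.01517, 2023.

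[9] M. Hague. Parameterised pushdown systems with non-atomic writes. In *FSTTCS*, 2011.

[10] M. Hague, A. W. Lin and C.-D. Hong. CSS minification via constraint solving. *ACM TOPLAS* 41(2), 2019.

[11] M. Hague, A. W. Lin and C.-H. L. Ong. Detecting redundant CSS rules in HTML5 applications: a tree rewriting approach. In *OOPSLA*, 2015. arXiv:1412.5143.

[12] F. Jacquemard and M. Rusinowitch. Rewrite based verification of XML updates. arXiv:0907.5125, 2009.

[13] L. Libkin. *Elements of Finite Model Theory*. Springer, 2004.

[14] N. Moore. The halting problem and undecidability of document generation under access control for tree updates. In *LATA*, 2009.

[15] R. Motwani, R. Panigrahy, V. Saraswat and S. Venkatasubramanian. On the decidability of accessibility problems. In *STOC*, 2000.

[16] A. Muscholl, H. Seidl and I. Walukiewicz. Reachability for dynamic parametric processes. In *VMCAI*, 2017. arXiv:1609.05385.

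[17] S. Schmitz. Complexity hierarchies beyond elementary. *ACM Trans. Comput. Theory* 8(1), 2016.

[18] S. Schmitz and Ph. Schnoebelen. Multiply-recursive upper bounds with Higman's lemma. In *ICALP*, 2011. arXiv:1103.4399.

## A Proof of Proposition 1

**States.** In this appendix and the next, each node has one of finitely many states, and changes state in one guarded step. This needs no axes. Use a class for each state, and a class $\sigma$ for each transition from $q$ to $q'\ne q$ with guard $g$. Add the rules
$$\Big(q\wedge g\wedge\bigwedge_{\sigma'}\neg\sigma',\ \mathtt{AddClass}(\{\sigma,q'\})\Big)\qquad\text{and}\qquad\big(\sigma,\ \mathtt{RemoveClass}(\{\sigma,q\})\big).$$
All state tests regard a node that carries $\sigma$ as being in state $q'$. The first rule then makes the change. The second is invisible to these tests and can follow at once.

**The protocol.** We reduce from the halting problem for two-counter machines started with empty counters. An instruction increments a counter, or decrements it and branches on whether that was possible, or halts.

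We build a *line* $u_0,\dots,u_{n+1}$ of arbitrary length, consisting of a *head*, $n$ *cells* and a *tail*. Each cell stores two bits, initially 0. The value of counter $j$ is the number of cells whose $j$th bit is set.

Every line node has a parity $p\in\{0,1\}$. It may also hold an instruction $x$ and a bit $s$, which says whether $x$ has been served. We write $[p]$ and $[p,x,s]$ for the corresponding state tests, and a dot for an arbitrary value. The head starts in $[1,x_0,0]$, where $x_0$ is the first instruction. The other nodes are created with parity 0 and no instruction. The protocol uses guards $\mathit{In}$ and $\mathit{Out}$, defined below, in two kinds of moves.

- A cell or tail of parity $1-p$ that satisfies $\mathit{In}(p,x,s)$ moves to $[p,x,s]$, unless it is a cell that can serve $x$. A cell can serve $x$ if $s=0$ and either $x$ increments counter $j$ and its $j$th bit is 0, or $x$ decrements counter $j$ and that bit is 1. Such a cell flips the bit and moves to $[p,x,1]$.
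- The head in $[p,x,0]$ that satisfies $\mathit{Out}(p,s)$ moves to $[1-p,x',0]$, where $x'$ follows $x$ on outcome $s$. There is no move if $x$ halts, or if $x$ is an increment and $s=0$.

The guards will have the following two properties.

**(I)** If $u_i$ has parity $1-p$ and satisfies $\mathit{In}(p,x,s)$, where $i\ge1$, then $u_{i-1}$ is in $[p,x,s]$.

**(O)** If the head has parity $p$ and satisfies $\mathit{Out}(p,s)$, then the tail is in $[p,\cdot,s]$.

Conversely, when the conclusion holds, auxiliary steps will be able to make the guard true.

It follows that instructions travel in *waves*. When the head has started wave $w$, a prefix of the line has taken wave $w$ and the rest have taken wave $w-1$. Here creation counts as wave 0. The head proceeds only after the tail has taken the wave. Each completed wave executes one instruction correctly, or blocks if the line is too short. So the head can hold the halting instruction if and only if the machine halts, and we let $\gamma$ test for this.

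In verifying (I) and (O) at a given moment, we may assume this description of waves up to that moment.

**Case (a).** The initial tree is a root with the head as its only child. The root appends cells, changes state, and then appends tails. The first of these is $u_{n+1}$.

If $\leftarrow$ is available, let
$$\mathit{In}(p,x,s)=\langle\leftarrow\rangle([p,x,s]\wedge\neg\mathit{tail}).$$
Otherwise $\leftarrow^+$ is unrestricted. Then let $\mathit{In}(p,x,s)$ be
$$\neg\langle\leftarrow^+\rangle(\mathit{tail}\vee[1-p])\ \wedge\ \langle\leftarrow^+\rangle[p,x,s],$$
with the further conjunct $\neg\langle\leftarrow^+\rangle[p,x,1]$ when $s=0$. Within a wave the served bit never decreases along the line, so both definitions satisfy (I). Surplus tails never take a wave.

*Feedback by relay.* Suppose a rightward axis $d$ is available. Give each cell an answer field, initially empty, which is erased whenever the cell takes a wave. Let
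$$\mathit{Out}(p,s)=\langle d\rangle\big((\mathit{tail}\wedge[p,\cdot,s])\vee([p]\wedge\mathit{answer}=s)\big).$$
A cell of parity $p$ that satisfies $\mathit{Out}(p,s)$ may set its answer to $s$. When the head starts a wave of parity $p$, no other node of the line has that parity. So every answer on a cell of parity $p$ stems from the tail in the current wave, which gives (O). Conversely, the answer of the tail can be passed back cell by cell.

*Feedback by messengers.* Suppose instead that a downward axis $d$ is available. When the root satisfies $\langle d\rangle(\mathit{tail}\wedge[p,\cdot,s])$, it may prepend a *messenger* $\mathit{msg}(p,s)$. Messengers may be removed at any time. According to the available leftward axis, let $\mathit{Out}(p,s)$ be
$$\langle\leftarrow\rangle\mathit{msg}(p,s)\qquad\text{or}\qquad\langle\leftarrow^+\rangle\mathit{msg}(p,s)\wedge\neg\langle\leftarrow^+\rangle\mathit{msg}(1-p,\cdot).$$

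Assign to each messenger the wave that the tail held when it was created. We claim that, during wave $w$, all messengers belong to wave $w-1$ or $w$. This is clear for $w=1$. If it holds for $w$, the head can finish that wave only by seeing a messenger of wave $w$, which gives (O).

At that moment no messenger of wave $w-1$ is left. The second guard says so explicitly. For the first guard, note that the messenger next to the head is the oldest one. No such messenger is created later, so the claim holds for $w+1$. Conversely, $\mathit{Out}$ is made true by removing all messengers and prepending a new one.

**Case (b).** Let $d$ be the unrestricted downward axis. The initial tree is the head alone. A head or cell that satisfies $\neg\langle d\rangle\top$ may append a cell or a tail. Line nodes are never removed, so they form a single branch. We define $\mathit{Out}$ by relay along $d$, as above.

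A head or cell in $[p,x,s]$ that satisfies $\neg\langle d\rangle\mathit{msg}(1-p,\cdot,\cdot)$ may prepend a messenger $\mathit{msg}(p,x,s)$. Messengers may be removed at any time. Let
$$\mathit{In}(p,x,s)=\langle\leftarrow^+\rangle\mathit{msg}(p,x,s).$$

Assign to each messenger the wave that its parent held when it was created. We claim that, while the last wave taken by $u_i$ is $w-1$, all messengers among its siblings belong to wave $w-1$ or $w$. This is clear for $w=1$. If it holds for $w$, then $u_i$ can move only on seeing a messenger of wave $w$. The parent still holds that wave, which gives (I).

When this messenger was created, the guard excluded messengers of wave $w-1$, and the parent creates none afterwards. So the claim holds for $w+1$. The converse of (I) is again obtained by removing all messengers and prepending a new one.

**Case (c).** Let $u$ be the upward axis and $d$ the unrestricted downward axis. The root is the head. It appends cells before it starts the first wave, and there is no tail. Write $Z_{p,1}=\langle d\rangle[p,\cdot,1]$ and $Z_{p,0}=\neg Z_{p,1}$, and let
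$$\mathit{In}(p,x,s)=\langle u\rangle([p,x,0]\wedge Z_{p,s}),\qquad \mathit{Out}(p,s)=\neg\langle d\rangle[1-p]\wedge Z_{p,s}.$$
The cells now take each wave in an arbitrary order. The first cell that can serve the instruction does so, and later cells see that it has been served. The head proceeds, with the correct outcome, once all cells have taken the wave. So the simulation is again faithful. ∎

## B Proof of Proposition 2

A *lossy channel system* has finitely many control states, and transitions that send ($!a$) or receive ($?a$) a message on a FIFO channel. Messages may be lost at any time. It is $\mathbf F_{\omega^\omega}$-hard to decide whether a control state $q_f$ is reachable from $q_0$ with an empty channel [2, 17].

We build a chain that starts with a *source* node. The given axis $d$ looks from a node towards its *predecessors* in the chain.

- If $d$ is upward, the root is the source, and every node may append non-source nodes. Each branch is a chain.
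- If $d$ is leftward, the root starts with the source as its only child, and appends non-source nodes. The rightward case is symmetric.
- If $d$ is downward, it is unrestricted by assumption. The root is not part of the chain. Any non-source node that satisfies $\neg\langle d\rangle\top$, including the root, may append a source or a non-source node. The chain is read from the bottom up.

**One-step axes.** Let $d\in\{\uparrow,\leftarrow,\downarrow\}$. As in [8], each node performs one transition. A non-source node is created with a transition $(q,o,q')$, and $q'$ is its *target*. It shows a sequence of tokens in its state, one at a time. A token is a message or the end marker $\#$. Successive tokens carry the parities $1,0,1,\dots$. The source has target $q_0$ and shows only $\#$.

A node remembers the parity of the last token that it read, initially 0. It may read the token of its immediate predecessor if that token has the other parity and the predecessor has target $q$. This is a positive test $\langle d\rangle$. The node treats the tokens as follows.

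- If $o={!a}$, it ignores or shows each message that it reads. After reading $\#$, it shows $a$ and then $\#$.
- If $o={?a}$, it shows nothing until it has read and consumed an $a$. It then ignores or shows each further message, and shows $\#$ after reading $\#$.

The parities prevent a token from being read twice, so a node reads a subword of what its predecessor shows. By induction along the chain, if a node with target $q'$ has shown $w\#$, then the configuration $(q',w)$ is reachable.

Conversely, take a run of the channel system, and build the chain of its transitions. Given a schedule for the first $i$ nodes, insert the moves of the next node just after each token is shown to it. These moves do not affect the earlier nodes, and losses are simulated by ignoring messages. So $q_f$ is reachable if and only if a node with target $q_f$ can show $\#$.

**Unrestricted transitive axes.** Now $\langle d\rangle$ ranges over all predecessors, and may be negated. Add an idle loop to each control state. Each node passes in order through the stages *blank*, *ready*, *active*, *stored*, *front* and *done*.

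On leaving the blank stage, a node records a triple $(q,r,w)$. This consists of a control state and the parities of the last message received and the last message stored. It may also record one message with a parity. The source starts active with $(q_0,0,0)$ and no message. The other nodes are created blank. The moves are as follows.

1. A blank node may become ready if no predecessor is blank or ready, and some predecessor is active with $(q,r,w)$. It chooses a transition $(q,o,q')$.
   - If $o$ is idle, it records $(q',r,w)$.
   - If $o={!a}$, it either records $(q',r,w)$, losing the message, or records $(q',r,1-w)$ and the message $(a,1-w)$.
   - If $o={?a}$, some predecessor must be at the front stage with the message $(a,1-r)$. The node records $(q',1-r,w)$.
2. A ready node may become active if no predecessor is active.
3. A stored node may move to the front stage if all its predecessors are done.
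4. The moves from active to stored and from front to done are unconditional.

When a node becomes active, all its predecessors are past that stage. So the active node seen in move 1 is the immediate predecessor, and the recorded control states follow a path of transitions.

Nodes leave the blank stage in the order of the chain. By move 3, successive receptions therefore use nodes at non-decreasing positions, and the parities make these positions strictly increasing. Hence the messages received form a subword of those sent, and each is received after it was sent. This is a run of the lossy channel system.

Conversely, take a run, and lose at the moment of sending every message that is never received. Insert an idle step before each reception. The node holding the required message is then stored, and so can be brought to the front. Thus $q_f$ is reachable if and only if some node can record it. ∎

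## C Proof of Lemma 4

The tree $\mathit{vis}(T,v)$ embeds in $T$. By Lemma 3, a successful cautious run is therefore an ordinary rewrite sequence, once freezing is ignored, and its last tree satisfies $\gamma$ at the root.

For the converse, let $T$ be reachable from $T_0$. For a node $v$ of $T$, let $e(v)$ be the number of generated nodes among $v$ and its ancestors. Define $T^n$ by replacing every generated node, recursively, with $n$ adjacent copies. Formally, the nodes of $T^n$ are the pairs $(v,\bar\imath)$ with $\bar\imath\in\{1,\dots,n\}^{e(v)}$, and $(v,\bar\imath)$ has the label of $v$. If $u$ is the parent of $v$, the parent of $(v,\bar\imath)$ is $u$ with the first $e(u)$ indices. Siblings are ordered first as in $T$ and then by their last index.

We claim that, for every $n\ge1$, some cautious run reaches a tree in which $T^n$ embeds, by an embedding that fixes the initial nodes and has no frozen node in its image. We use induction on the length of the rewrite sequence leading to $T$. The case $T=T_0$ is trivial.

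Let $T\to T_1$ by a rule $(g,\chi)$ at $v$. If $\chi=\mathtt{RemoveNode}$, then $T_1^n$ is a part of $T^n$, and there is nothing to do. Otherwise, apply the induction hypothesis with $n+1$, and identify $T^{n+1}$ with its image. Freeze every node of $T^{n+1}$ that has an index equal to $n+1$. The remaining nodes form $T^n$.

Consider a copy $v'=(v,\bar\imath)$ in $T^n$. Map each node $u$ of $T$ to the copy of $u$ whose indices agree with $\bar\imath$ along the common part of the paths to $u$ and $v$, and equal $n+1$ after that. This embeds $T$ in $T^{n+1}$ and sends $v$ to $v'$. Each node in the image is initial, frozen, equal to $v'$, or an ancestor of $v'$. The image is ancestor-closed, so it lies in the part visible from $v'$. By Lemma 3, the rule can be applied cautiously at $v'$.

This image contains no other copy of $v$. It therefore remains a valid embedding when other copies of $v$ are relabelled, and when nodes are inserted. So we may apply the rule at every copy of $v$ in $T^n$: once if it relabels, and $n$ times if it inserts. The result contains $T_1^n$ as required, which proves the claim.

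Finally, suppose that the root of $T$ satisfies $\gamma$. Take $n=1$ and freeze all generated nodes. By Lemma 3, the cautious run succeeds. ∎

## D Proof of Lemma 7

Among the plans for $(t,w)$ whose threads have rank less than $k$, take one with the fewest events. The *record* of position $i$ consists of the event $e_i$ and, for each inserted label $X$, the value at $i$ of the main thread of the last $X$-birth before $i$, if there is one.

Let $N$ be the number of possible records, and let $r$ be the number of labels that rules insert. Define
$$d_0=0,\qquad d_{j+1}=d_j+N^{d_j+1}+1 .$$

We claim that every interval of $d_j$ positions without a look contains births of at least $j$ different labels. The lemma follows with $B=d_{r+1}$: there are $|w|$ looks, and every interval without a look has fewer than $B$ positions.

The claim is trivial for $j=0$. Assume it for $j$, and put $d=d_j$. Suppose that $L$ is an interval of $d_{j+1}$ positions without a look, and that the set $Y$ of labels born in $L$ has at most $j$ elements. Then every subinterval of $L$ of length $d$ contains an $X$-birth for every $X\in Y$.

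The interval $L$ has more than $N^{d+1}$ windows of length $d+1$. So there are $p<q$ such that the windows $[p-d,p]$ and $[q-d,q]$ lie in $L$ and carry the same records. Delete the events at positions $p,\dots,q-1$. No look is deleted and $a_p=a_q$, so the remaining events satisfy the requirements of a plan. It remains to supply the threads.

For $X\in Y$, let $b_X$ be the last $X$-birth before $p$. It lies in $[p-d,p-1]$. As the windows agree, the last $X$-birth before $q$ is $b_X'=b_X+q-p$. We have $b_X'\ge p$ by the choice of $b_X$, so $b'_X$ is deleted. Moreover,
$$e_{b_X}\cdots e_{p-1}\,e_q\cdots e_m\;=\;e_{b_X'}\cdots e_m .$$
The left side is the new event sequence from $b_X$ on. So every thread of $b_X'$ can be attached to $b_X$, with the same word of values.

We change the threads as follows.

1. For each $X\in Y$, the spare threads of $b_X'$ become additional spare threads of $b_X$. The main thread of $b_X'$ replaces the main thread of $b_X$. Since the records agree, the old and new main threads of $b_X$ have the same values before $p$.
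2. The threads of all other deleted births are dropped.
3. All remaining threads lose their values at the deleted positions.

Every new thread has the seed of an old thread and a subword of its values. So its rank is less than $k$.

We check (W), referring to positions by their old numbers. At a position $i<p$, every thread that served as a witness still has the same value and belongs to the same birth, or has been replaced by one that does.

Now let $i\ge q$. Initial threads keep their values at $i$. Any other witness belongs to the last $X$-birth $b$ before $i$, for some $X$. Suppose first that $b$ was not deleted. Then either $b\ge q$, or $b<p$ and $X\notin Y$. In both cases $b$ is still the last $X$-birth before $i$, and it keeps its threads. If $b$ was deleted, then $X\in Y$ and $b=b_X'$. The witness now belongs to $b_X$, which has become the last $X$-birth before $i$.

We have obtained a plan with fewer events, a contradiction. This proves the claim. ∎
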